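\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\rank}{rank}

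\title{The differential Galois group of the rational function field in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the absolute differential Galois group of $\C(x_1,\dots,x_n)$, taken with respect to all partial derivatives, is an iterated semidirect product of $n$ free proalgebraic groups of rank $|\C|$, and that $n$ factors are needed. The analogous statement holds for every function field over an algebraically closed field of characteristic zero. The case $n=1$ is Matzat's conjecture. Our main step is a relative form of that conjecture, for curves over an arbitrary differential field with algebraically closed constants. We also determine all differential fields $E$ for which $E(x)$ has a free absolute differential Galois group.
\end{abstract}

\maketitle

\section{Introduction}

An integrable system of linear differential equations over a differential field $F$ has a differential Galois group, which is a linear algebraic group. Taken together, these groups form a proalgebraic group $\Gamma_F$, the absolute differential Galois group of $F$. For $F=\C(x_1,\dots,x_n)$ with its $n$ partial derivatives, $\Gamma_F$ is the Galois group of the field generated by all holonomic functions of $n$ variables.

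In one variable this group is known. Let $k$ be an algebraically closed field of characteristic zero. Douady \cite{Dou} proved that the absolute Galois group of $k(x)$ is a free profinite group, and Matzat conjectured that $\Gamma_{k(x)}$ is the free proalgebraic group on a set of cardinality $|k|$. Bachmayr, Harbater, Hartmann and Wibmer \cite{BHHWa,BHHW} proved this by patching when $k$ has infinite transcendence degree over $\Q$. Wibmer \cite{WibS} passed from $k(x)$ to all function fields of one variable, and Feng and Wibmer \cite{FW} removed the hypothesis on the transcendence degree with a specialization theorem. For recent work on the regular singular analog, see \cite{BW}.

All of these results concern a single variable. Here we treat any number of variables (Theorem~\ref{main}).

\begin{theononumber}[Matzat's conjecture in several variables]
Let $F$ be a function field in $n\geq1$ variables over $k$, equipped with the partial derivatives with respect to a transcendence basis. Let $\Phi$ be the free proalgebraic group on a set of cardinality $|k|$. Then
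\[\Gamma_F\cong\Phi\rtimes(\Phi\rtimes(\cdots\rtimes\Phi))\qquad(n\text{ factors}).\]
Every subnormal series of $\Gamma_F$ with free factors has at least $n$ factors.
\end{theononumber}

We deduce this from a freeness theorem in which the field of coefficients is itself a differential field (Theorem~\ref{relative}). It may have any finite number of derivations, and it need not be finitely generated.

\begin{theononumber}[Relative form]
Let $E$ be a differential field with field of constants $k$. Let $F$ be a finite extension of $E(x)$ in which $E$ is algebraically closed, equipped with the derivations of $E$ and with $\del/\del x$. Then the kernel of $\Gamma_F\twoheadrightarrow\Gamma_E$ is the free proalgebraic group on a set of cardinality $|E|$.
\end{theononumber}

If $E=k$ carries no derivations, this is the theorem of Feng and Wibmer. We do not use that case, so we also obtain a proof of it that needs neither differential patching nor specialization.

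The relative form does not follow by applying the known theorem to the single derivation $\del/\del x$ with constants $\bar E$. The kernel only sees those ordinary equations in $x$ that occur in a system which is integrable in all the variables, and this is a strong restriction. For example, their local exponents must lie in $k$. Esnault and Hai \cite{EH}, who studied the corresponding kernel for a smooth variety over $E$, showed that it is a quotient of the Tannakian group of the relative connections and that it can be a proper quotient. Our theorem says that the integrable systems, although scarce, are still enough to make the kernel free.

Two stronger statements that one might hope for are false. First, $E(x)$ itself has a free absolute differential Galois group only in the case supplied by the relative form: the constants must be algebraically closed and $\Gamma_E$ must be trivial (Theorem~\ref{converse}). Second, for $n\geq2$ even split differential embedding problems over $k(x_1,\dots,x_n)$ can fail to have a proper solution (Remark~\ref{nonsplit}). We do not give explicit formulas for the actions in the semidirect product. On groups of components they already contain the action of $\gal(\bar E/E)$ on the absolute Galois group of $\bar E(x)$.

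The proof has three ingredients.
\begin{itemize}
\item A criterion for freeness in terms of components, cohomology, characters and simple quotients. It is based on Wibmer's characterization of free proalgebraic groups \cite{WibF}. Decomposing embedding problems according to their kernels is an established method; see \cite{Kov,Obe,Ern}.
\item A computation of the cohomology of the kernel by the Gauss--Manin connection, which follows Esnault and Hai \cite{EH}. It takes care of unipotent kernels; compare Magid's theorem \cite{Mag} for ordinary differential fields.
\item A construction of integrable systems with reductive Galois group by pullback from the projective line over $k$. Pullbacks are automatically integrable. There are enough of them because the outer automorphism group of a simple algebraic group acts faithfully on $\PP^1$.
\end{itemize}

\medskip
{\bf Structure of the paper.} Section~\ref{sec:free} contains the criterion for freeness. In Section~\ref{sec:dgt} we introduce the relative differential Galois group and compute its components and its cohomology. Section~\ref{sec:red} constructs its characters and simple quotients. The main theorems are proved in Section~\ref{sec:main}.

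\section{Free proalgebraic groups and a criterion for freeness}\label{sec:free}

This section is purely group theoretic. Throughout the paper, $k$ is an algebraically closed field of characteristic zero, and groups are defined over $k$ unless we say otherwise.

\subsection{Proalgebraic groups}
A \emph{proalgebraic group} is an affine group scheme, and it is \emph{algebraic} if it is of finite type. Subgroups are closed, and a subgroup is \emph{open} if it has finite index. We write $\Gamma^0$ for the identity component and $\pi_0(\Gamma)$ for the profinite group $\Gamma/\Gamma^0$. An \emph{epimorphism} is a faithfully flat morphism; it is surjective on $k$-points \cite[III, \S3, 7.6]{DG}. A \emph{simple group} is a connected adjoint algebraic group with simple Lie algebra. The \emph{rank} of a non-algebraic group $\Gamma$ is $\dim_k k[\Gamma]$. Algebraic groups have rank at most one.

Cohomology means Hochschild cohomology of rational representations. Let $N$ be normal in $\Gamma$. The Hochschild complex of $N$ with coefficients in $k[\Gamma]$ is the Amitsur complex of the faithfully flat map $k[\Gamma/N]\to k[\Gamma]$. Hence injective representations of $\Gamma$ are acyclic for $N$, and the Hochschild--Serre spectral sequence is available.

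Let $k_0$ be a field and $X$ a set. A map $X\to G(\bar k_0)$ \emph{converges to $1$} if almost all elements of $X$ map to $1$ in each algebraic quotient of $G$. The \emph{free proalgebraic group} on $X$ over $k_0$ is the group with a universal such map. By lifting the images of the generators, we see that a morphism from a free group to an algebraic group $H$ lifts along every epimorphism $G\twoheadrightarrow H$ of algebraic groups. We call this the \emph{lifting property}. It implies that a free group has $H^2=0$, and hence $H^i=0$ for $i\geq2$, with coefficients in any representation.

\begin{theo}[{\cite[Theorem 3.42]{WibF}}]\label{wibmer}
Let $\Gamma$ be a proalgebraic group of rank $\kappa\geq|k|$. Then $\Gamma$ is free on a set of cardinality $\kappa$ if and only if the following holds. For all epimorphisms $\alpha\colon G\twoheadrightarrow H$ and $\beta\colon\Gamma\twoheadrightarrow H$ with $\ker\alpha$ algebraic and $\rank(H)<\kappa$, there is an epimorphism $\psi\colon\Gamma\twoheadrightarrow G$ with $\alpha\psi=\beta$.
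\end{theo}

Such a pair $(\alpha,\beta)$ is an \emph{admissible embedding problem}, and $\psi$ is a \emph{(proper) solution}. In this situation we also have $\rank(G)<\kappa$ \cite[Lemma 3.6]{WibF}.

\begin{defi}
A connected proalgebraic group $\Gamma$ is \emph{simply connected} if, for every isogeny $G\to H$ of connected algebraic groups, every morphism $\Gamma\to H$ lifts to $G$.
\end{defi}

The lift is unique, since two lifts differ by a morphism from $\Gamma$ to a finite central subgroup.

\begin{lemma}\label{sc}
Let $N$ be a normal subgroup of a simply connected group $\Gamma$. If $\Gamma/N$ is simply connected, then $N$ is connected and simply connected.
\end{lemma}

\begin{proof}
Let $N_1$ be the image of $N$ in an algebraic quotient $\Gamma_1$ of $\Gamma$. The map $\Gamma/N\to\Gamma_1/N_1$ lifts to $\Gamma_1/N_1^0$. By uniqueness, the composite of this lift with $\Gamma\to\Gamma/N$ is the natural map $\Gamma\to\Gamma_1/N_1^0$. So the natural map kills $N$, and $N_1=N_1^0$. Thus $N$ is connected.

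Every morphism from $N$ to an algebraic group factors through some such $N_1$. It therefore suffices to lift $N\to N_1$ along an isogeny $N_2\to N_1$. This isogeny is the pullback of the induced isogeny $N_2/R_u(N_2)\to N_1/R_u(N_1)$, and $R_u(N_1)=N_1\cap R_u(\Gamma_1)$. So we may assume that $\Gamma_1$ is reductive. Then there is a connected subgroup $C$ centralizing $N_1$ such that $N_1\times C\to\Gamma_1$ is an isogeny. Lift $\Gamma\to\Gamma_1$ to $N_2\times C$. The lift maps $N$ into the identity component of the preimage of $N_1$, which is $N_2$.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{criterion}
Let $\kappa\geq|k|$, and let $\Gamma$ be a proalgebraic group of rank at most $\kappa$ with the following properties.
\begin{enumerate}
\item $\pi_0(\Gamma)$ is a free profinite group of rank $\kappa$.
\item $\Gamma^0$ is simply connected.
\item $H^2(\Gamma,V)=0$ and $\dim H^1(\Gamma,V)\geq\kappa$ for every irreducible representation $V$.
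\item For every open normal subgroup $\Gamma'$, the group $\Hom(\Gamma',\Gm)$ contains a free $\Z[\Gamma/\Gamma']$-module of rank $\kappa$.
\item Let $\Gamma'$ be an open subgroup, $S$ a simple group and $\epsilon\colon\Gamma'\to\Out(S)$ a morphism. Then $\epsilon$ has $\kappa$ lifts $\rho\colon\Gamma'\to\Aut(S)$ with $\rho(\Gamma^0)=S$ such that the groups $\Gamma^0\cap\ker\rho$ are pairwise distinct and each has normalizer $\Gamma'(k)$ in $\Gamma(k)$.
\end{enumerate}
Then $\Gamma$ is free on a set of cardinality $\kappa$.
\end{prop}

\begin{proof}
By (i), $\Gamma$ has rank $\kappa$. We must solve an admissible embedding problem $(\alpha\colon G\twoheadrightarrow H,\ \beta)$. Put $A=\ker\alpha$ and $K=\ker\beta$.

If $A'\leq A$ is normal in $G$, we can treat first $G/A'\to H$ and then $G\to G/A'$; both problems are admissible. We apply this to $A^0$, its radical, the center of its semisimple quotient, and the lower central series of its unipotent radical, and then refine. This reduces us to four cases: $A$ is finite, or a vector group that is irreducible under $H$, or a torus, or a product of simple groups permuted transitively by $G(k)$.

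Choose an algebraic quotient $G_1$ of $G$ into which $A$ injects, and put $H_1=G_1/A$. Then $G=G_1\times_{H_1}H$. A lift $\phi\colon\Gamma\to G_1$ of $\Gamma\to H_1$ gives a lift $(\phi,\beta)\colon\Gamma\to G$ of $\beta$, and this is a solution if $\phi(K)=A$.

The group $H$ is a projective limit of fewer than $\kappa$ algebraic groups. The kernel of $\Gamma^0/K^0\to H^0$ is profinite, so it is killed by a power of each character and by each epimorphism onto a simple group. Consequently:
\begin{itemize}
\item[(a)] $\dim H^1(H,V)<\kappa$ for every finite dimensional representation $V$ of $H$;
\item[(b)] the characters of $\Gamma^0$ that are trivial on $K^0$ span a $\Q$-vector space of dimension less than $\kappa$;
\item[(c)] fewer than $\kappa$ normal subgroups of $\Gamma^0$ contain $K^0$ and have simple quotient.
\end{itemize}

\emph{Case 1: $A$ is finite.} We first show that a lift $\phi$ exists. By (ii), $\Gamma^0\to H_1^0$ lifts to $G_1^0$. The graph of this lift is the identity component of $P=G_1\times_{H_1}\Gamma$. Hence $P^0\cap A=1$ and $P=\Gamma\times_{\pi_0(\Gamma)}\pi_0(P)$. Since $\pi_0(\Gamma)$ is projective, $P\to\Gamma$ splits, and $\phi$ exists.

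For a proper solution we may assume that either $A\leq G^0$ or $A\cap G^0=1$. The image of any lift of $\beta$ has finite index in $G$ and so contains $G^0$. This settles the case $A\leq G^0$. In the other case $G=H\times_{\pi_0(H)}\pi_0(G)$. A free profinite group of infinite rank $\kappa$ properly solves all embedding problems for profinite groups having fewer than $\kappa$ open subgroups \cite[Theorem 3.5.9]{RZ}. So $\pi_0(\beta)$ lifts to an epimorphism onto $\pi_0(G)$. Together with $\beta$, this defines a solution.

\emph{Case 2: $A=V$ is an irreducible vector group.} A lift $\phi_0$ exists because $H^2(\Gamma,V)=0$. For every lift $\phi$, the group $\phi(K)$ is a subrepresentation of $V$. So we are done unless $\phi_0(K)=0$. In that case, (iii), (a) and the inflation-restriction sequence give a cocycle $c\colon\Gamma\to V$ that is nonzero on $K$. Take $\phi=c\phi_0$.

In the remaining cases we use the following notation. If $g_1=1,g_2,\dots,g_r\in\Gamma(k)$ represent the left cosets of an open subgroup $\Gamma'$, we write $\gamma g_j=g_{\gamma(j)}\gamma_j$ with $\gamma_j\in\Gamma'$.

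\emph{Case 3: $A=\Gm^s$.} Since $A$ is central in $G_1^0$, the map $\Hom(G_1^0,\Gm)\otimes\Q\to\Hom(A,\Gm)\otimes\Q$ is surjective. Choose a $\pi_0(G_1)$-equivariant section, and let $C$ be the common kernel of the characters in its image. Then $C$ is normal in $G_1$, we have $CA=G_1^0$, and $C\cap A$ is finite. Let $W$ be a finite subgroup meeting every component of $G_1$ \cite[Lemme 5.11]{BS}. The map $CW\to H_1$ is an epimorphism with finite kernel. So the first part of Case~1 gives a lift $\phi_0\colon\Gamma\to CW$, and $\phi_0(K^0)=1$.

Let $\Gamma'$ be an open normal subgroup acting trivially on $A$, and let $\Xi$ be a free module as in (iv), with a fixed basis. Being torsion free, $\Xi$ injects into $\Hom(\Gamma^0,\Gm)$. By (b), the elements of $\Xi$ that are trivial on $K^0$ together involve fewer than $\kappa$ basis elements. Choose $s$ other basis elements, and let $\chi\colon\Gamma'\to A$ be the morphism with these components. Its corestriction
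\[c(\gamma)=\prod_{j}g_{\gamma(j)}\cdot\chi(\gamma_j)\]
is a cocycle $\Gamma\to A$. If $\lambda$ is a nontrivial character of $A$, then $\lambda\circ c|_{\Gamma'}$ is a nonzero element of the submodule generated by the $s$ chosen elements, so it is nontrivial on $K^0$. Hence $c(K^0)=A$, and we take $\phi=c\phi_0$.

\emph{Case 4: $A=S^r$ with $S$ simple.} As $A$ has trivial center, $G_1=H_1\times_{\Out(A)}\Aut(A)$. So we have to lift the induced map $\theta\colon\Gamma\to\Out(A)$ to $\Aut(A)$. Let $\Gamma'$ be the stabilizer of the first factor and $\epsilon\colon\Gamma'\to\Out(S)$ its outer action. Identify the $j$-th factor with the first by an automorphism representing $\theta(g_j)$. Then $\theta(\gamma)$ maps factor $j$ to factor $\gamma(j)$ through $\epsilon(\gamma_j)$.

By (c), one of the lifts $\rho$ in (v) is nontrivial on $K^0$. Let $\phi(\gamma)$ map factor $j$ to factor $\gamma(j)$ through $\rho(\gamma_j)$. Then $\phi$ is a morphism lifting $\theta$. On $\Gamma^0$ its components are the epimorphisms $\gamma\mapsto\rho(g_j^{-1}\gamma g_j)$. These have distinct kernels by (v), so $\phi(\Gamma^0)=S^r$ by Goursat's lemma. The normal subgroup $\phi(K^0)$ of $S^r$ projects nontrivially to each factor. Hence it equals $A$.
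\end{proof}

\section{Differential Galois theory of function fields}\label{sec:dgt}

We now define the relative differential Galois group and verify conditions (i)--(iii) of Proposition~\ref{criterion} for it.

\subsection{Absolute and relative differential Galois groups}
A \emph{differential field} is a field of characteristic zero with finitely many commuting derivations, possibly none. Except in Theorem~\ref{converse}, the field of constants is $k$. A \emph{differential module} over $F$ is an $F$-vector space on which the derivations act by commuting operators that satisfy the Leibniz rule. The finite dimensional ones form a tensor category $\Diff(F)$. A module is \emph{locally finite} if it is a union of finite dimensional submodules.

We refer to \cite{AMT} and \cite[Appendix D]{vdPS} for Picard--Vessiot theory with several derivations. Let $\wt F$ be the Picard--Vessiot extension for all objects of $\Diff(F)$, and let $\Gamma_F=\gal(\wt F/F)$. This group has rank at most $|F|$. Let $\omega(M)$ be the space of horizontal vectors in $\wt F\otimes_FM$. The functor $\omega$ is an equivalence from locally finite modules to representations of $\Gamma_F$.

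The field $\wt F$ contains an algebraic closure $\bar F$. If $F\subseteq L\subseteq\bar F$, then $\wt L=\wt F$, because a module over a finite extension of $F$ is a quotient of the base change of its restriction to $F$. So $\Gamma_L\leq\Gamma_F$. Moreover $\Gamma_F^0=\Gamma_{\bar F}$ and $\pi_0(\Gamma_F)=\gal(\bar F/F)$.

We will use the following standard fact. If $G\leq\GL_r$ is algebraic and $\delta Y=A_\delta Y$ is an integrable system with all $A_\delta\in\Lie(G)\otimes F$, then the system has a solution in $G(\wt F)$. Indeed, it defines commuting derivations on $F[G]$, and the quotient by a maximal differential ideal is a Picard--Vessiot ring.

\begin{defi}
Let $E$ be a differential field with set of derivations $\Delta$. A \emph{function field in $n$ variables over $E$} is a finite extension $F$ of $E(x_1,\dots,x_n)$ in which $E$ is algebraically closed. Its derivations are the $\delta\in\Delta$, extended by $\delta x_i=0$, and the $\del_i=\del/\del x_i$. For $n=1$ we write $x$ and $\del$.
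\end{defi}

The category $\Diff(F)$ does not depend on the transcendence basis. Another basis leads to derivations of the form $\delta+\sum a_i\del_i$ and $\sum b_i\del_i$, and the same formulas define operators on any differential module. Their commutators are $F$-linear combinations of the $\del_i$ with the same coefficients as on $F$, and these coefficients vanish.

The solutions of the modules $F\otimes_EP$, for $P\in\Diff(E)$, generate a copy of $\wt E$ inside $\wt F$, and the $\del_i$ vanish on it. The \emph{relative differential Galois group} is
\[\Gamma_{F/E}=\ker(\Gamma_F\to\Gamma_E)=\gal(\wt F/F\wt E).\]
Since $\bar E\subseteq\wt E$, we have
\begin{equation}\label{eq:bar}
\Gamma_{F/E}=\Gamma_{F\bar E/\bar E}.
\end{equation}
For a module $M$ over $F$, let $M^\del$ be the common kernel of the $\del_i$. It is a differential module over $E$.

\begin{lemma}\label{invariants}
The map $\Gamma_F\to\Gamma_E$ is an epimorphism, and $\omega(M)^{\Gamma_{F/E}}=\omega(M^\del)$ for every locally finite module $M$ over $F$.
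\end{lemma}

\begin{proof}
Since $F^\del=E$, the map $F\otimes_EM^\del\to M$ is injective, and $(F\otimes_EP)^\del=P$. So $P\mapsto F\otimes_EP$ is fully faithful. Its essential image consists of the modules that are trivial for the $\del_i$, and this class is closed under subobjects. By \cite[Proposition 2.21]{DM}, $\Gamma_F\to\Gamma_E$ is an epimorphism. The formula holds because $F\otimes_EM^\del$ is the largest submodule of $M$ that comes from $E$.
\end{proof}

\subsection{Components}

\begin{prop}\label{components}
Let $F$ be a function field over an algebraically closed differential field $E$, and let $N=\Gamma_{F/E}$. Then $N^0=N\cap\Gamma_{\bar F}$, this group is simply connected, and $\pi_0(N)=\gal(\bar F/F)$.
\end{prop}

\begin{proof}
We first show that $\Gamma_L$ is simply connected whenever $L$ is algebraically closed. It is connected. Let $\beta\colon\Gamma_L\to H$ be a morphism and $G\to H$ an isogeny; we may assume that $\beta$ is an epimorphism. The corresponding $H$-torsor over $L$ is trivial. So there is $Y\in H(\wt L)$ with $g(Y)=Y\beta(g)$, and the matrices $A_\delta=\delta(Y)Y^{-1}$ lie in $\Lie(H)\otimes L=\Lie(G)\otimes L$. Let $Z\in G(\wt L)$ solve the system that they define on $G$. After multiplying $Z$ on the right by an element of $G(k)$, it maps to $Y$. Then $g\mapsto Z^{-1}g(Z)$ lifts $\beta$.

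Since $\Gamma_E$ is connected, $\Gamma_F^0=\Gamma_{\bar F}$ maps onto it. Lemma~\ref{sc} shows that the kernel $N\cap\Gamma_{\bar F}$ is connected and simply connected. Finally $N\Gamma_F^0=\Gamma_F$, so $N/(N\cap\Gamma_{\bar F})=\gal(\bar F/F)$.
\end{proof}

\subsection{Cohomology}
The isomorphism in the next proposition is the function field version of a result of Esnault and Hai \cite[Corollary 4.3 and Theorem 5.12]{EH}. The module $M'$ in the proof is a variant of their universal extension \cite[Theorem 4.2]{EH}, which they construct over a base of dimension at most one. We integrate from a fixed base point, and this makes $M'$ integrable over any base.

\begin{prop}\label{cohomology}
Let $F$ be a function field in one variable over $E$, let $N=\Gamma_{F/E}$, and let $M$ be a locally finite module over $F$. Then $M/\del M$ is locally finite over $E$, there is a $\Gamma_E$-equivariant isomorphism
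\[H^1(N,\omega(M))\cong\omega(M/\del M),\]
and $H^i(N,\omega(M))=0$ for $i\geq2$. If $M$ is finite dimensional and nonzero, then $\dim_EM/\del M\geq|E|$.
\end{prop}

\begin{proof}
Suppose first that $M$ is finite dimensional and that $0\neq v\in M$. Choose an $E(x)$-basis of $M$ containing $v$, and choose $0\neq f\in E[x]$ such that the $E[x,1/f]$-span $\Lambda$ of this basis is stable under all derivations. The de Rham cohomology of a connection on an affine curve is finite dimensional \cite[II, \S6]{Del70}, so $\dim_E\Lambda/\del\Lambda<\infty$. Letting $f$ vary, we see that $M/\del M$ is locally finite.

Let $a\in E$ with $f(a)\neq0$. If $w\in M$ has order $j\neq0$ at $x=a$ with respect to our basis, then $\del w$ has order $j-1$. If $w$ has order $0$, then $\del w$ has no pole at $a$. So $\del w$ never has order $-1$. The elements $v/(x-a)$ are therefore linearly independent in $M/\del M$, which proves the last assertion. We also see that $\del$ is injective on $\Lambda'=(x-a)\Lambda$.

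Now take $a\in k$, so that $\Lambda'$ is stable under $\Delta$. We make $M\oplus(F\otimes_E\Lambda)$ a differential module by letting $\Delta$ act on each summand and setting
\[\del(m,\,b\otimes w)=(\del m+bw,\ \del b\otimes w).\]
(The symbol $1\otimes w$ stands for $\int_a^xw$.) The $E$-linear map $w\mapsto(-w,1\otimes\del w)$ on $\Lambda'$ commutes with $\Delta$, and its values are killed by $\del$. So they span a differential submodule. This submodule meets $M$ trivially, because $\del$ is injective on $\Lambda'$. Let $M'$ be the quotient by it. Then $M\subseteq M'$, and $M'/M=F\otimes_E(\Lambda/\del\Lambda')$ is finite dimensional. Moreover $v=\del(0,1\otimes v)$ lies in $\del M'$.

It follows that $\del$ is surjective on every injective object $I$ of the category of locally finite modules: if $v\in M\subseteq I$, the inclusion extends to $M'\to I$. Now let $M$ be any locally finite module, with injective resolution $I^\bullet$. The sequence
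\[0\to(I^\bullet)^\del\to I^\bullet\xrightarrow{\ \del\ }I^\bullet\to0\]
of complexes of differential modules over $E$ is exact. So $(I^\bullet)^\del$ has cohomology $M^\del$ in degree $0$, $M/\del M$ in degree $1$, and none in other degrees. By Lemma~\ref{invariants}, the complex $\omega((I^\bullet)^\del)=\omega(I^\bullet)^N$ computes $H^\bullet(N,\omega(M))$.
\end{proof}

\begin{cor}\label{irreducible}
Every irreducible representation $V$ of $N$ satisfies $H^2(N,V)=0$ and $\dim H^1(N,V)\geq|E|$.
\end{cor}

\begin{proof}
The representation $V$ is a subquotient of $W|_N$ for some irreducible representation $W$ of $\Gamma_F$. By Clifford's theorem, $W|_N$ is a finite direct sum of $\Gamma_F(k)$-conjugates of $V$. These conjugates have isomorphic cohomology groups. Apply Proposition~\ref{cohomology} to $W$.
\end{proof}

\section{Constructing reductive quotients via pullback}\label{sec:red}

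It remains to verify conditions (iv) and (v) of Proposition~\ref{criterion}. In this section $E$ is algebraically closed, $F$ is a function field in one variable over $E$, and $N=\Gamma_{F/E}$. By Proposition~\ref{components}, the open subgroups of $N$ are the groups $N_L=N\cap\Gamma_L=\Gamma_{L/E}$ with $L/F$ finite. The letter $\delta$ now runs through all derivations of $F$, including $\del$.

\subsection{Characters}

\begin{prop}\label{characters}
If $L/F$ is a finite Galois extension, then $\Hom(N_L,\Gm)$ contains a free $\Z[\gal(L/F)]$-module of rank $|E|$.
\end{prop}

\begin{proof}
For $f\in L$, the integrable system $\delta y=\delta(f)y$ defines a character $\chi_f$ of $N_L$. The map $f\mapsto\chi_f$ is a $\gal(L/F)$-equivariant homomorphism. If $\chi_f$ is trivial, Lemma~\ref{invariants} gives $y\in L^\times$ with $dy/y=df$ as differentials of $L/E$. The left side has only simple poles, so $f$ has no poles, and $f\in E$.

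Let $\vartheta$ generate a normal basis of $L/F$, let $\tau\neq0$ be its trace, and let $(b_i)$ be a $\Q$-basis of $E$. The $|E|$ elements $b_ix\vartheta/\tau$ are a basis of a free $\Z[\gal(L/F)]$-submodule of $L$. The invariant elements of this submodule lie in $Ex$, so it meets $E$ trivially.
\end{proof}

\subsection{An equivariant equation on the line}
Let $S$ be a simple group with Lie algebra $\s$. We regard $\Aut(S)$ as a subgroup of $\GL(\s)$ with identity component $S$, and $\s$ as a subalgebra of $\mathfrak{gl}(\s)$. Equivariant equations were introduced into the inverse problem by Mitschi and Singer \cite{MS} and by Hartmann \cite{Har}. The next lemma follows Cook, Mitschi and Singer \cite{CMS} in forcing the Galois group of such an equation by local conditions. The irregular point is modeled on the connection of Frenkel and Gross \cite{FG}.

\begin{lemma}\label{line}
Let $O$ be a finite subgroup of $\Aut(S)$, together with a faithful action of $O$ on the projective $u$-line over $k$. There is a form $\eta=A(u)\,du$ with $A\in\s\otimes k(u)$, invariant under the diagonal action of $O$, such that the equation $dY/du=AY$ has Galois group $S$ over $k(u)$. Moreover, for some $u_1\in k$, this equation has a direct summand $dy/du=ay/(u-u_1)$ over $k((u-u_1))$ with $a\in k\smallsetminus\Q$.
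\end{lemma}

\begin{proof}
Fix a Cartan subalgebra $\mathfrak t$ and a Borel subalgebra $\mathfrak b\supseteq\mathfrak t$, with simple roots $\alpha_1,\dots,\alpha_\ell$. Choose $h\in\mathfrak t$ such that $1,\alpha_1(h),\dots,\alpha_\ell(h)$ are linearly independent over $\Q$. Let $e$ be a sum of nonzero root vectors for the simple roots, and let $f$ be a lowest root vector. Choose $u_1,u_2,u_3\in k$ with trivial stabilizers such that $u_1,u_2,u_3,\infty$ lie in distinct orbits. Put
\[\eta_0=\Bigl(\frac h{u-u_1}+\frac e{u-u_2}+\frac e{(u-u_3)^2}+\frac f{u-u_3}\Bigr)du,\qquad\eta=\sum_{\sigma\in O}\sigma\eta_0.\]
Then $\eta$ and $\eta_0$ have the same polar parts at the $u_i$. Let $Y$ be a fundamental matrix with values in $S$, and let $G\leq S$ be the resulting Galois group.

No two eigenvalues of $h$, or of $e$, differ by a nonzero integer. So at $u_1$ and $u_2$ the equation is formally equivalent to its polar part. This gives the last assertion. The local Galois groups are conjugate in $\GL(\s)$ to subgroups of $G$. Hence $G$ contains a torus of dimension $\ell$, and $\Lie(G)$ contains a nilpotent element $e'$ whose centralizer in $\s$ has dimension $\ell$. That is, $e'$ is regular.

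Let $B'$ be a Borel subgroup of $G^0$ with $e'\in\Lie(B')$, let $T$ be a maximal torus of $B'$, and let $B\supseteq B'$ be a Borel subgroup of $S$. The torus $T$ is maximal in $S$. Being regular, $e'$ has a nonzero component in every simple root space for $(B,T)$. Since $\Lie(B')$ is stable under $T$, it contains these root spaces, and $B'=B$. So $G$ is parabolic.

Suppose that $G\neq S$. The subspace $\p$ spanned by $Y(\Lie G)$ is Galois invariant, so it is defined over $k(u)$. It is stable under $d/du-A$, and it is a $k(u)$-point of the variety $S/G$ of conjugates of $\Lie(G)$. Put $z=u-u_3$. As $S/G$ is proper and $S\to S/G$ is smooth, we can write $\p=g(\p_0)$ over $k((z))$, where $\p_0$ is a proper parabolic subalgebra of $\s$ and $g\in S(k[[z]])$ satisfies $g\equiv1+zX\bmod z^2$ with $X\in\s$. The element $g^{-1}Ag-g^{-1}\frac{dg}{dz}$ normalizes $\p_0\otimes k((z))$ and so belongs to it. Its polar part is
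\[z^{-2}e+z^{-1}(f-[X,e]).\]
Thus $e\in\p_0$. Since $\mathfrak b$ is the only Borel subalgebra containing $e$, we get $\mathfrak b\subseteq\p_0$. The element $[X,e]$ has no component in the lowest root space, so $f\in\p_0$ as well. But $\mathfrak b$ and $f$ generate $\s$, a contradiction.
\end{proof}

\subsection{Simple quotients}
We will distinguish pullbacks of this equation by their singularities. Let $L/F$ be finite and $M\in\Diff(L)$. Let $\Sigma(M)$ be the set of places $v$ of $\bar F/E$ such that $(M,\del)$ does not become trivial over any finite extension of the completion $L_v$. This set does not change when $L$ is enlarged.

\begin{lemma}\label{singular}
The set $\Sigma(M)$ depends only on the isomorphism class of $\omega(M)$ as a representation of $N^0$. Conjugating this representation by $g\in N(k)$ replaces $\Sigma(M)$ by $g\Sigma(M)$.
\end{lemma}

\begin{proof}
An $N^0$-isomorphism $\omega(M_1)\to\omega(M_2)$ is equivariant for some open subgroup $N_L$, and we may assume that both modules are defined over $L$. By Lemma~\ref{invariants}, this isomorphism lies in $\wt E\otimes_E\Hom_L(M_1,M_2)^\del$. So the determinant does not vanish identically on the $E$-vector space $\Hom_L(M_1,M_2)^\del$, and $(M_1,\del)\cong(M_2,\del)$. The second statement follows by transport of structure.
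\end{proof}

\begin{prop}\label{simple}
The group $N$ satisfies condition {\rm(v)} of Proposition~\ref{criterion} with $\kappa=|E|$.
\end{prop}

\begin{proof}
Let $\epsilon\colon N_L\to\Out(S)$ be given, with image $O$. By Proposition~\ref{components}, $\epsilon$ identifies $O$ with $\gal(L'/L)$ for a finite Galois extension $L'/L$. In particular it extends to $\Gamma_L$. Using a pinning of $S$, we regard $O$ as a subgroup of $\Aut(S)$. The group $O$ embeds into the symmetric group on three letters. So it has a two dimensional representation $W$ over $k$ such that the action on $\PP(W)=\PP^1_k$ is faithful. Take $\eta=A(u)\,du$ and $u_1$ from Lemma~\ref{line}, and let $u_0\in k$ be a point that is not a pole of $\eta$.

\emph{Step 1: a map to the line.} Let $C$ be the smooth projective curve over $E$ with function field $L'$. Let $p$ be a place of $F/E$ that is unramified in $L'$, and let $q_1,\dots,q_r$ be the places of $L$ above it. Let $q_0$ be a further place of $L$ that is unramified in $L'$. Choose points $q_i'\in C$ above the $q_i$. They lie in distinct free $O$-orbits.

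There is an $O$-equivariant morphism $\pi\colon C\to\PP^1_E$ with
\[\pi(q_1')=u_1,\qquad\pi(q_i')=u_0\quad(i\neq1).\]
Indeed, weak approximation gives a rational map $w$ from $C$ to $W_E$ whose value at each $q_i'$ is a nonzero vector on the prescribed line, and which vanishes at the other points of these orbits. Let $\pi$ be the projectivization of $\sum_\sigma\sigma\circ w\circ\sigma^{-1}$. It is not constant, so it gives an equivariant embedding $E(u)\subseteq L'$, and $\del u\neq0$.

\emph{Step 2: the lift.} Put $A_\delta=\delta(u)A(u)$. Since $A$ has coefficients in $k(u)$, the system $\delta Y=A_\delta Y$ over $L'$ is integrable. Let $M$ be its differential module and $Y\in S(\wt F)$ a solution. The invariance of $\eta$ gives $\epsilon(g)\,g(A_\delta)\,\epsilon(g)^{-1}=A_\delta$ for $g\in\Gamma_L$. So $\epsilon(g)g(Y)$ is again a solution, and
\[\rho(g)=Y^{-1}\epsilon(g)\,g(Y)\]
is constant. This formula defines a morphism $\rho\colon\Gamma_L\to\Aut(S)$ that lifts $\epsilon$. Its restriction to $\Gamma_{L'}$, acting on $\s$, is the representation $\omega(M)$.

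We claim that $\rho(N^0)=S$. By Lemma~\ref{line}, the Picard--Vessiot ring of $dY/du=AY$ over $k(u)$ is $k(u)[S]$. Picard--Vessiot rings are preserved by extension of constants \cite[Lemma 5.2]{BHHW}, so $\wt E(u)[S]$ is a simple differential ring for $d/du$. The derivation $(\del u)^{-1}\del$ of $\wt F$ restricts to $d/du$ on $\wt E(u)$. The homomorphism $\wt E(u)[S]\to\wt F$ defined by $Y$ respects these derivations and is therefore injective. Since $L'\wt E$ is algebraic over $\wt E(u)$, the extension $L'\wt E(Y)/L'\wt E$ has transcendence degree $\dim S$. Its Galois group is $\rho(N_{L'})$. So $\rho(N_{L'})=S$, and the claim follows.

\emph{Step 3: the kernels.} A place of $\bar F$ above $q\in C$ belongs to $\Sigma(M)$ if $\pi(q)=u_1$, by the last assertion of Lemma~\ref{line}. It does not belong to $\Sigma(M)$ if $\pi(q)$ is not a pole of $\eta$. The set of poles is $O$-stable. Hence $\Sigma(M)$ lies above finitely many places of $F$, it contains a place $v$ above $p$, and all of its places above $p$ lie above $q_1$.

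Two epimorphisms $N^0\to S$ with the same kernel differ by an automorphism of $S$, so they give isomorphic representations on $\s$. Suppose that $g\in N(k)$ normalizes $N^0\cap\ker\rho$. Then $g\Sigma(M)=\Sigma(M)$ by Lemma~\ref{singular}, so $gv$ lies above $q_1$. After multiplying $g$ by an element of $N_L(k)$, we may assume that $gv=v$. The decomposition group of $v$ over $F$ fixes $L$, because $L_{q_1}=F_p$. So $g\in N_L(k)$, as required.

Finally, there are $|E|$ choices for $p$, and a given set $\Sigma(M)$ arises from only finitely many of them. By Lemma~\ref{singular}, we obtain $|E|$ distinct groups $N^0\cap\ker\rho$.
\end{proof}

\section{Matzat's conjecture in several variables}\label{sec:main}

We can now prove the relative form. After that we show that the resulting extensions split, and argue by induction on the number of variables.

\begin{theo}\label{relative}
Let $E$ be a differential field with field of constants $k$, and let $F$ be a function field in one variable over $E$. Then $\Gamma_{F/E}$ is the free proalgebraic group on a set of cardinality $|E|$.
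\end{theo}

\begin{proof}
By \eqref{eq:bar} we may assume that $E$ is algebraically closed. The rank of $\Gamma_{F/E}$ is at most $|F|=|E|$, and we apply Proposition~\ref{criterion} with $\kappa=|E|$. By Douady's theorem \cite{Dou}, the absolute Galois group of $E(x)$ is free profinite of rank $|E|$. So is its open subgroup $\gal(\bar F/F)$ \cite[Theorem 3.6.2]{RZ}. Thus Proposition~\ref{components} gives (i) and (ii). Conditions (iii), (iv) and (v) are Corollary~\ref{irreducible}, Proposition~\ref{characters} and Proposition~\ref{simple}.
\end{proof}

The section in the next lemma comes from a tangential base point, in the spirit of Katz \cite{Kat} and Deligne \cite[\S15]{Del89}.

\begin{lemma}\label{split}
Let $F$ be a function field in one variable over $E$ with an $E$-rational place. Then $\Gamma_F\to\Gamma_E$ has a section.
\end{lemma}

\begin{proof}
Take $x$ to be a uniformizer, so that $F\subseteq E((x))$ and $\Delta$ acts on coefficients. The universal Picard--Vessiot ring of $(\bar E((x)),\del)$ has constants $\bar E$. It is generated by symbols $\log x$, $x^a$ for $a\in\bar E$, and $e^q$ for $q\in\bigcup_jx^{-1/j}\bar E[x^{-1/j}]$. The only relations are that $a\mapsto x^a$ and $q\mapsto e^q$ are homomorphisms and that $x^1=x$ \cite[Section 3.2]{vdPS}. Let $\mathcal U$ be the subring generated by these symbols over $\bar E\otimes_EE((x))$. By the Levelt--Turrittin theorem \cite{Lev}, a finite dimensional $\del$-module over $E((x))$ becomes, over a finite extension, a direct sum of tensor products of rank one modules and unipotent modules. So it has a fundamental matrix over $\mathcal U$.

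Extend each $\delta\in\Delta$ to $\mathcal U$ by
\[\delta(\log x)=0,\qquad\delta(x^a)=\delta(a)(\log x)x^a,\qquad\delta(e^q)=\delta(q)e^q.\]
A check on the generators shows that these derivations commute with one another and with $\del$. The group $\gal(\bar E/E)$ acts on $\mathcal U$ through coefficients and exponents. This action has open stabilizers and commutes with all the derivations. For $M\in\Diff(F)$ put
\[\Psi(M)=\bigl((\mathcal U\otimes_FM)^\del\bigr)^{\gal(\bar E/E)}.\]
By Galois descent, $\Psi$ is an exact $k$-linear tensor functor $\Diff(F)\to\Diff(E)$, and $\Psi(F\otimes_EP)=P$. Any two $k$-valued fiber functors on a Tannakian category over $k$ are isomorphic \cite[Corollary 1.2]{WibT}, so $\omega\circ\Psi\cong\omega$. Thus $\Psi$ induces a morphism $\Gamma_E\to\Gamma_F$ whose composite with $\Gamma_F\to\Gamma_E$ is an inner automorphism. Composing with the inverse of this automorphism gives a section.
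\end{proof}

The first theorem of the introduction is the case $E=k$, with no derivations, of the following result.

\begin{theo}[Matzat's conjecture in several variables]\label{main}
Let $E$ be a differential field with field of constants $k$, let $F$ be a function field in $n\geq1$ variables over $E$, and let $\Phi$ be the free proalgebraic group on a set of cardinality $|E|$. Then
\[\Gamma_{F/E}\cong\Phi\rtimes(\Phi\rtimes(\cdots\rtimes\Phi))\qquad(n\text{ factors}).\]
Every subnormal series of $\Gamma_{F/E}$ with free factors has at least $n$ factors.
\end{theo}

\begin{proof}
We may assume that $E$ is algebraically closed. Let $t_1,\dots,t_n$ be local coordinates at a smooth closed point of a model of $F/E$. Put $x_n=t_n$ and $x_i=t_i/t_n$ for $i<n$, and let $E'=E(x_1,\dots,x_{n-1})$. The order of vanishing at the point is a valuation of $F$ that is trivial on $E'$, has residue field $E'$, and has uniformizer $x_n$. So $F$ is a function field in one variable over $E'$ with a rational place. By Theorem~\ref{relative} and Lemma~\ref{split}, $\Gamma_F\cong\Phi\rtimes\Gamma_{E'}$. Taking the preimage of $\Gamma_{E'/E}$, we get $\Gamma_{F/E}\cong\Phi\rtimes\Gamma_{E'/E}$. The first assertion follows by induction.

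Now apply Proposition~\ref{cohomology} and the Hochschild--Serre spectral sequence to each step of the tower $F\supseteq E(x_1,\dots,x_{n-1})\supseteq\dots\supseteq E$. This gives
\[H^n(\Gamma_{F/E},k)\cong\omega\bigl(F/(\del_1F+\dots+\del_nF)\bigr).\]
The right side is nonzero. Indeed, $F\subseteq E((x_1))\cdots((x_n))$, and the coefficient of $(x_1\cdots x_n)^{-1}$ vanishes on every partial derivative. On the other hand, a group that has a subnormal series with $s$ free factors has no cohomology in degrees above $s$. Hence $s\geq n$.
\end{proof}

Next we determine exactly when Matzat's conjecture holds for $E(x)$ in its original form. The constants are now arbitrary, so we use the Tannakian formulation.

\begin{theo}\label{converse}
Let $E$ be a differential field with any field of constants $k_0$, and let $F=E(x)$. The following are equivalent.
\begin{enumerate}
\item $\Diff(F)$ is equivalent, as a $k_0$-linear tensor category, to the category of finite dimensional representations of a free proalgebraic group $\Gamma$ over $k_0$.
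\item The field $k_0$ is algebraically closed and $\Gamma_E=1$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem~\ref{relative} shows that (ii) implies (i). Assume (i). We will use twice that if $E'/E$ has degree $d$, then the order at $x=0$ of a norm from $E'(x)$ to $F$ is divisible by $d$.

Let $k_1/k_0$ be an extension of degree $d$. Then $E'=E\otimes_{k_0}k_1$ is a field, because $k_0$ is algebraically closed in $E$. A morphism from $\Gamma$ to an algebraic group $G$, combined with the forgetful functor on $\Diff(F)$, gives a fiber functor over $F$ on the representations of $G$. So it gives a class in $H^1(F,G)$, functorially in $G$. The rank one module with solution $x^{1/d}$ defines a morphism $\Gamma\to\mu_d$. Its class in $F^\times/F^{\times d}$ is $cx^{\pm1}$ for some $c\in k_0^\times$. By the lifting property, this morphism lifts along the norm $R_{k_1/k_0}\mu_d\to\mu_d$. So $cx^{\pm1}$ is a norm from $E'(x)$ up to $d$-th powers, and $d=1$. Thus $k_0=k$ is algebraically closed, and $\Gamma\cong\Gamma_F$.

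The lifting property shows next that $\gal(\bar F/F)=\pi_0(\Gamma_F)$ is projective. Then the norm is surjective for every finite Galois extension of $F$ \cite[II, \S3.1]{Ser}. Applying this to $x$, we see that $E$ is algebraically closed.

Let $N=\Gamma_{F/E}$. The classes of the elements $1/(x-a)$, for $a\in E$, form a basis of $F/\del F$, and they are killed by $\Delta$. By Proposition~\ref{cohomology}, $T=H^1(N,k)$ is an infinite dimensional trivial representation of $\Gamma_E$. For a representation $V$ of $\Gamma_E$, the spectral sequence and Lemma~\ref{split} give exact sequences
\[0\to H^i(\Gamma_E,V)\to H^i(\Gamma_F,V)\to H^{i-1}(\Gamma_E,V)\otimes T\to0.\]
For $i=2$ we get $H^1(\Gamma_E,V)=0$ for all $V$, so all representations of $\Gamma_E$ are semisimple. For $i=1$ we then get $H^1(\Gamma_F,V)=V^{\Gamma_E}\otimes T$. The case $V=k$ shows that $\Gamma_F$ is free on an infinite set. A cocycle of such a group can be prescribed arbitrarily on any finite set of generators, so $H^1(\Gamma_F,V)\neq0$ for every irreducible $V$. Hence every irreducible representation of $\Gamma_E$ is trivial, and $\Gamma_E=1$.
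\end{proof}

\begin{rem}\label{nonsplit}
For $n\geq2$, some split embedding problem for the absolute differential Galois group of $F=k(x_1,\dots,x_n)$, with kernel the additive group, has no proper solution.
\end{rem}

\begin{proof}
Let $E=k(x_1,\dots,x_{n-1})$ and $a\in k\smallsetminus\Q$. Let $M$ be the rank one module generated by $y=x_1^ae^{x_n}$, and let $V=\omega(M)$. The character $\Gamma_F\to\Gm$ of $V$ is an epimorphism. Since $M^{\del_n}=0$, Lemma~\ref{invariants} and Proposition~\ref{cohomology} identify $H^1(\Gamma_F,V)$ with the space of horizontal vectors in $M/\del_nM$.

Over $\bar E$, this module has a basis consisting of the classes of $y/(x_n-b)$ for $b\in\bar E$. The derivation $\del_1$ multiplies the class indexed by $b$ by $a/x_1+\del_1b$. So a nonzero horizontal vector would give $b\in\bar E$ and $c\in\bar E^\times$ with $\del_1c/c=-a/x_1-\del_1b$. Taking residues at a place above $x_1=0$ shows that this is impossible, since $a\notin\Q$. Hence $H^1(\Gamma_F,V)=0$. Every lift of the character to $V\rtimes\Gm$ therefore has image conjugate to $\Gm$.
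\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMT} K.~Amano, A.~Masuoka and M.~Takeuchi, \emph{Hopf algebraic approach to Picard--Vessiot theory}, Handbook of Algebra, vol.~6, Elsevier, 2009.

\bibitem{BHHWa} A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{Free differential Galois groups}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{BHHW} A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{The differential Galois group of the rational function field}, Adv. Math. 381 (2021); arXiv:2004.05906.

\bibitem{BW} J.~Bell and M.~Wibmer, \emph{A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann--Hilbert correspondence}, arXiv:2610.38919.

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).

\bibitem{CMS} W.~J.~Cook, C.~Mitschi and M.~F.~Singer, \emph{On the constructive inverse problem in differential Galois theory}, Comm. Algebra 33 (2005).

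\bibitem{Del70} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{Del89} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\Q$, Springer, 1989.

\bibitem{DM} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. 900, Springer, 1982.

\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem{Dou} A.~Douady, \emph{D\'etermination d'un groupe de Galois}, C. R. Acad. Sci. Paris 258 (1964).

\bibitem{Ern} S.~Ernst, \emph{Iterative differential embedding problems in positive characteristic}, arXiv:1107.1962.

\bibitem{EH} H.~Esnault and P.~H.~Hai, \emph{The Gauss--Manin connection and Tannaka duality}, Int. Math. Res. Not. (2006); arXiv:math/0509111.

\bibitem{FW} R.~Feng and M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, arXiv:2209.01581.

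\bibitem{FG} E.~Frenkel and B.~Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. 170 (2009).

\bibitem{Har} J.~Hartmann, \emph{On the inverse problem in differential Galois theory}, J. Reine Angew. Math. 586 (2005).

\bibitem{Kat} N.~M.~Katz, \emph{On the calculation of some differential Galois groups}, Invent. Math. 87 (1987).

\bibitem{Kov} J.~Kovacic, \emph{The inverse problem in the Galois theory of differential fields}, Ann. of Math. 89 (1969).

\bibitem{Lev} A.~H.~M.~Levelt, \emph{Jordan decomposition for a class of singular differential operators}, Ark. Mat. 13 (1975).

\bibitem{Mag} A.~R.~Magid, \emph{The differential Galois group of the maximal prounipotent extension is free}, arXiv:2001.09506.

\bibitem{MS} C.~Mitschi and M.~F.~Singer, \emph{Solvable-by-finite groups as differential Galois groups}, Ann. Fac. Sci. Toulouse Math. 11 (2002).

\bibitem{Obe} T.~Oberlies, \emph{Einbettungsprobleme in der Differentialgaloistheorie}, Dissertation, Heidelberg, 2003.

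\bibitem{vdPS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{WibF} M.~Wibmer, \emph{Free proalgebraic groups}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem{WibS} M.~Wibmer, \emph{Subgroups of free proalgebraic groups and Matzat's conjecture for function fields}, arXiv:2102.02553.

\bibitem{WibT} M.~Wibmer, \emph{A remark on torsors for affine group schemes}, arXiv:2203.16115.

\end{thebibliography}

\end{document}
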